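\documentclass[12pt, a4paper]{amsart}

\usepackage[hmargin=30mm, vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ppg}{\mathrm{prop}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\girth}{\mathrm{girth}}

\begin{document}

\title[$K$-theory of uniform Roe and quasi-local algebras]{A Short Proof of the $K$-Theoretic Distinction between Uniform Roe and Quasi-Local Algebras}
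\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Keywords: $K$-theory, uniform Roe algebras, quasi-locality, asymptotic expanders, conditional expectations.}

\begin{abstract}
Li, Zhang and Zhu proved that, for expander graphs of logarithmic girth, some class in $K_0$ of the uniform quasi-local algebra does not come from the uniform Roe algebra.

We give a short, self-contained proof, whose main step is to apply a conditional expectation to a quasi-local partial isometry. Girth plays no role in it, and the theorem is obtained for every sequence of asymptotic expanders.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Roe's index theory on open manifolds \cite{Roe88} leads to two $C^*$-algebras attached to a discrete metric space $(X,d)$ of bounded geometry. Say that an operator $T$ on $\ell^2(X)$ has \emph{propagation at most $R$}, written $\ppg(T)\leq R$, if its matrix entries $T_{x,y}$ vanish for $d(x,y)>R$. The norm limits of finite propagation operators form the \emph{uniform Roe algebra} $C^*_u(X)$. Call $T$ \emph{$(\varepsilon,R)$-quasi-local} if $\|\chi_AT\chi_B\|\leq\varepsilon$ whenever $d(A,B)>R$, where $\chi_A$ is the projection onto $\ell^2(A)$, and \emph{quasi-local} if every $\varepsilon>0$ admits such an $R$. The quasi-local operators form the \emph{uniform quasi-local algebra} $C^*_{uq}(X)$, which contains $C^*_u(X)$. Algebras of both kinds are used to define higher indices (see \cite{Eng14}), so it is natural to ask:

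\begin{question}\label{ques}
Is the inclusion $\iota: C^*_u(X)\hookrightarrow C^*_{uq}(X)$ an isomorphism in $K$-theory?
\end{question}

For the algebras themselves, the picture is complete. \v{S}pakula and Zhang \cite{SZ20} proved that they are equal under Property A, Ozawa \cite{Oza25} proved that they differ for expanders, and Fu, Li and Zhang \cite{FLZ26} recently showed that equality forces Property A.

Question~\ref{ques} was answered negatively by Li, Zhang and Zhu \cite{LZZ26}. Their main $K$-theoretic theorem says that $\iota_\ast$ is not surjective on $K_0$ if $X$ is a coarse disjoint union of expander graphs $X_n$ with $\girth(X_n)\geq\gamma\log|X_n|$ for some $\gamma>0$ and all large $n$. We know of no other proof. The purpose of this paper is to give a short one, which also removes the hypothesis on the girth.

\begin{introthm}\label{thm:main}
Suppose that $X$ is a coarse disjoint union of a sequence of expander graphs or, more generally, of asymptotic expanders. Then $C^*_{uq}(X)$ contains a block-diagonal ghost projection $P$ such that no non-zero multiple of $[P]$ lies in the image of
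\[
\iota_\ast: K_0(C^*_u(X))\longrightarrow K_0(C^*_{uq}(X)).
\]
In particular, $\iota_\ast$ is not surjective.
\end{introthm}

Such a $P$ cannot belong to $C^*_u(X)$, so we also recover the existence of ghost projections in $C^*_{uq}(X)\setminus C^*_u(X)$ from \cite[Section 4]{LZZ26}.

\subsection{Rank comparison}

The key observation is that two projections have almost the same rank as soon as they are close to finite propagation operators and some quasi-local operator looks like an equivalence between them \emph{on small sets}.

\begin{introthm}\label{thm:rank}
Fix finite metric spaces $X_1,X_2,\dots$ of uniformly bounded geometry. For any $m\in\NN$ and $\theta>0$, there is $L\in\NN$ with the following property. Let $n\in\NN$, and let $p,q$ be projections and $v$ a contraction on $\ell^2(X_n;\CC^m)$ such that:
\begin{enumerate}
\item each of $p,q$ is within distance $\frac18$ of an operator of propagation at most $m$;
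\item $v$ is $(\frac18,m)$-quasi-local;
\item $\|\chi_A(v^*v-p)\|\leq\frac18$ and $\|\chi_A(vv^*-q)\|\leq\frac18$ for all $A\subseteq X_n$ with $|A|\leq L$.
\end{enumerate}
Then $|\rank(p)-\rank(q)|<\theta|X_n|$.
\end{introthm}

To prove this, we pass to a tracial ultraproduct and apply the conditional expectation $E$ onto the von Neumann algebra generated by the finite propagation operators. Since $E$ only sees small sets and is almost multiplicative on $v$, the element $E(v)$ is an approximate equivalence between $p$ and $q$ in operator norm. Hence their traces agree.

For Theorem~\ref{thm:main}, we take $P=\sum_m P_m$, where $P_m$ is a random projection of relative rank about $1/m$. It is placed on a block so large that $P_m$ almost vanishes on the sets in condition (3). If $[P]$ came from $C^*_u(X)$, then Theorem~\ref{thm:rank} would force $P_m$ to have smaller rank than it does.

\subsection{Relation to earlier work}

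The proof in \cite{LZZ26} has three parts. The first identifies the quotients of the two algebras by their ghost ideals, using limit operators, Schur multipliers on trees \cite{HSS10} and the theorem of \cite{SZ20}. The second bounds the ranks of ghost classes in $K_0(C^*_u(X))$, using operator norm localisation and lifts to universal covers as in \cite{WY12}. The third constructs a quasi-local ghost projection of large rank.

Theorem~\ref{thm:rank} replaces the first two parts. We keep the third, as well as the idea of detecting $[P]$ by the ranks of its blocks. Thus Section~\ref{sec:ghost} is a variant of \cite[Section 6.2]{LZZ26}, which refines Ozawa's construction \cite{Oza25}; we prove it in full using random signs, as in Kashin's work \cite{Kas77}. Separating ghost classes from local ones by traces goes back to Higson (see \cite{HLS02,WY12}), and tracial ultraproducts over finite graphs are familiar from the theory of sofic groups (\emph{e.g.}, \cite{ES05,LT16}).

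Since $L$ is found by compactness, our choice of blocks is not explicit, whereas \cite{LZZ26} uses the ranks $\lfloor |X_n|/\log|X_n|\rfloor$. We do not reprove the quotient isomorphism or the results on bounded block-rank from that paper, and we do not treat non-uniform Roe algebras.

\subsection*{Organisation}
Section~\ref{sec:pre} fixes notation and lists the textbook facts that we use. Theorem~\ref{thm:rank} is proved in Section~\ref{sec:rank}, the projection $P$ is built in Section~\ref{sec:ghost}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

Write $B(x,R)$ for the closed ball. Non-empty finite metric spaces $X_1,X_2,\dots$ have \emph{uniformly bounded geometry} if
\[
\beta(R):=\sup_n\max_{x\in X_n}|B(x,R)|<\infty \quad\text{for all}\quad R\geq 0.
\]
A \emph{coarse disjoint union} is the set $X=\bigsqcup_nX_n$ with a metric which extends the given ones and satisfies $d(X_n,X\setminus X_n)\to\infty$. An operator on $\ell^2(X)$ is \emph{block-diagonal} if it commutes with every $\chi_{X_n}$, and a \emph{ghost} if its matrix belongs to $c_0(X\times X)$. Propagation and quasi-locality are defined on $\ell^2(X;\CC^k)=\ell^2(X)\otimes\CC^k$ as in the scalar case. Every element of the matrix algebra $\M_k(C^*_{uq}(X))$ is quasi-local on this space.

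Following \cite{LNSZ21}, we call such spaces $X_n$ \emph{asymptotic expanders} if $|X_n|\to\infty$ and each $\alpha>0$ admits $c_\alpha,R_\alpha>0$ as follows: for all $n$ and all $A\subseteq X_n$ with $\alpha|X_n|\leq|A|\leq|X_n|/2$, the $R_\alpha$-neighbourhood of $A$ in $X_n$ has at least $(1+c_\alpha)|A|$ points. Expander graphs satisfy this with $R_\alpha=1$ and $c_\alpha$ constant. We need only the following consequence, known from \cite{LNSZ21}.

\begin{lem}\label{lem:separation}
Let $\{X_n\}$ be asymptotic expanders and $\alpha>0$. There is $R>0$ such that for all $n$ and $A,B\subseteq X_n$ with $d(A,B)>R$, we have $\min\{|A|,|B|\}<\alpha|X_n|$.
\end{lem}

\begin{proof}
Take $t\in\NN$ with $(1+c_\alpha)^t\alpha>1/2$. If $|A|,|B|\geq\alpha|X_n|$, then applying the definition at most $t$ times shows that the $tR_\alpha$-neighbourhoods of $A$ and of $B$ each contain more than half of $X_n$. They therefore meet, and $R:=2tR_\alpha$ works.
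\end{proof}

Next is a standard perturbation argument. Throughout, $f:=\chi_{(1/2,\infty)}$.

\begin{lem}\label{lem:trace}
Let $\tau$ be a tracial state on a unital $C^*$-algebra containing projections $p,q$ and an element $z$. If $\|z^*z-p\|<\frac12$ and $\|zz^*-q\|<\frac12$, then $\tau(p)=\tau(q)$.
\end{lem}

\begin{proof}
Let $c<\frac12$ bound both norms. The spectra of $z^*z$ and $zz^*$ lie within $c$ of $\{0,1\}$, where $f$ is continuous. The projection $f(z^*z)$ is within $2c<1$ of $p$ and hence unitarily equivalent to it. The same holds for $f(zz^*)$ and $q$. Finally, $\tau(g(z^*z))=\tau(g(zz^*))$ for every polynomial $g$, and so for $g=f$ by uniform approximation.
\end{proof}

Apart from basic operator algebra theory and the definition of $K_0$, we use four facts.

\begin{itemize}
\item[(F1)] Let $\cM_L$, for $L\in\NN$, be matrix algebras with normalised traces $\tau_L$, and let $\omega$ be a free ultrafilter on $\NN$. The bounded sequences $(a_L)$, modulo those with $\lim_\omega\tau_L(a_L^*a_L)=0$, form a von Neumann algebra $\cM$ with faithful normal tracial state $\tau=\lim_\omega\tau_L$, called the \emph{tracial ultraproduct} \cite[Appendix A]{BO08}. We write $\|a\|_2:=\tau(a^*a)^{1/2}$, and similarly in $\cM_L$.
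\item[(F2)] Every unital von Neumann subalgebra $\cN\subseteq\cM$ admits a $\tau$-preserving conditional expectation $E:\cM\to\cN$ \cite[Lemma 1.5.11]{BO08}. It is a positive contractive $\cN$-bimodule map, and $E(a)$ is the point of $\cN$ nearest to $a$ in $\|\cdot\|_2$.
\item[(F3)] If $\sigma_i$ are independent uniform signs and $c_i\in\RR$ satisfy $\sum_ic_i^2=1$, then $\mathbb{P}(\sum_ic_i\sigma_i>t)\leq e^{-t^2/2}$ for $t\geq0$. This is Hoeffding's inequality \cite[Theorem 2.2.2]{Ver18}.
\item[(F4)] The unit sphere of $\RR^s$ has a $\frac14$-net with at most $9^s$ points. For a real matrix $T$ we have $\|T\|\leq2\max\langle T\xi,\eta\rangle$, where $\xi$ and $\eta$ range over $\frac14$-nets of the unit spheres of its domain and codomain \cite[Sections 4.2 and 4.4]{Ver18}.
\end{itemize}

\section{The rank comparison result}\label{sec:rank}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
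Put $\varepsilon:=\frac18$ and suppose that the statement fails for some $m$ and $\theta$. For each $L\in\NN$, choose a space $Y_L$ among the $X_n$ and operators $p_L,q_L,v_L$ on $\ell^2(Y_L;\CC^m)$ which satisfy the hypotheses, while $|\rank(p_L)-\rank(q_L)|\geq\theta|Y_L|$. They define elements $p,q,v$ of the tracial ultraproduct $(\cM,\tau)$ of the algebras $\B(\ell^2(Y_L;\CC^m))$, and
\begin{equation}\label{EQ:gap}
|\tau(p)-\tau(q)|\geq\theta/m.
\end{equation}

Let $\cA\subseteq\cM$ be the unital $*$-subalgebra of elements represented by bounded sequences of uniformly bounded propagation. Let $\cN$ be its weak closure and $E:\cM\to\cN$ the conditional expectation from (F2). For self-adjoint $h\in\cM$, we have
\begin{equation}\label{EQ:norm}
\|E(h)\|=\sup\{|\tau(a^*ha)|: a\in\cA,\ \|a\|_2\leq1\}.
\end{equation}
Indeed, $\tau(a^*ha)=\tau(a^*E(h)a)$, the algebra $\cN$ acts faithfully on $L^2(\cN,\tau)$, and $\cA$ is dense in that Hilbert space. Setting $z:=E(v)$, we claim that
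\begin{equation}\label{EQ:three}
\|p-E(p)\|\leq2\varepsilon,\qquad
\|E(p)-E(v^*v)\|\leq\varepsilon,\qquad
\|E(v^*v)-z^*z\|\leq\varepsilon^2.
\end{equation}

By (1), $p$ is within $\varepsilon$ of an element of $\cA$, which is fixed by $E$. This gives the first inequality.

For the other two, let $a\in\cA$ be represented by a bounded sequence $(a_L)$ with $\ppg(a_L)\leq S$. Let $e_1,\dots,e_m$ be the standard basis of $\CC^m$. Each column $\xi=a_L(\delta_y\otimes e_i)$ of $a_L$ is supported in the ball $B(y,S)$. So once $L\geq\beta(S)$, condition (3) gives
\[
|\langle(v_L^*v_L-p_L)\xi,\xi\rangle|\leq\varepsilon\|\xi\|^2.
\]
Averaging over the columns and taking the limit along $\omega$, we get $|\tau(a^*(v^*v-p)a)|\leq\varepsilon\|a\|_2^2$. The second inequality now follows from \eqref{EQ:norm}.

Next, let $b_L$ be obtained from $v_La_L$ by setting the $(x,y)$-entry to zero whenever $d(x,y)>S+m$. The Schur test gives $\|b_L\|\leq\beta(S+m)\|a_L\|$, so $(b_L)$ represents some $b\in\cA$. With $\xi$ as above, condition (2) gives
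\[
\|(v_La_L-b_L)(\delta_y\otimes e_i)\|
=\|\chi_{Y_L\setminus B(y,S+m)}\,v_L\,\chi_{B(y,S)}\,\xi\|\leq\varepsilon\|\xi\|.
\]
Averaging the squares yields $\|va-b\|_2\leq\varepsilon\|a\|_2$. Since $za=E(va)$ is the point of $\cN$ nearest to $va$, it follows that $\|(v-z)a\|_2\leq\varepsilon\|a\|_2$. Now apply \eqref{EQ:norm} to $h:=(v-z)^*(v-z)$. As $E(h)=E(v^*v)-z^*z$, this proves the third inequality.

Adding the inequalities in \eqref{EQ:three}, we obtain $\|z^*z-p\|\leq3\varepsilon+\varepsilon^2<\frac12$. The hypotheses are unchanged when $(p,q,v)$ is replaced by $(q,p,v^*)$, so $\|zz^*-q\|<\frac12$ as well. Lemma~\ref{lem:trace} gives $\tau(p)=\tau(q)$, contradicting \eqref{EQ:gap}.
\end{proof}

\section{Ghost projections of large rank}\label{sec:ghost}

We first work on a single block.

\begin{lem}\label{lem:random}
Let $Y$ be a set with $N$ points and $r$ an integer with $1\leq r\leq N$. There is a projection $Q$ on $\ell^2(Y)$ with $\rank(Q)\geq r/128$ and
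\[
\|\chi_AQ\|^2\leq128\sqrt{\max\{|A|,r\}/N}\quad\text{for all}\quad A\subseteq Y.
\]
\end{lem}

\begin{proof}
Let $G:\RR^r\to\RR^Y$ be a matrix of independent uniform signs. For $A\subseteq Y$ with $|A|=s\geq r$, apply (F4) to $\chi_AG:\RR^r\to\RR^A$, and (F3) with $t=4(sN)^{1/4}$ to each $\langle G\xi,\eta\rangle$. This gives
\[
\mathbb{P}\big(\|\chi_AG\|^2>64\sqrt{sN}\big)\leq9^{r+s}e^{-8\sqrt{sN}}\leq e^{-3\sqrt{sN}},
\]
because $9^{r+s}\leq e^{5s}$ and $s\leq\sqrt{sN}$. Since $1+\log x\leq2\sqrt{x}$, the number of such sets is $\binom Ns\leq(eN/s)^s\leq e^{2\sqrt{sN}}$. As $\sum_{s=r}^Ne^{-\sqrt{sN}}\leq\sum_{s\geq1}e^{-s}<1$, we can fix $G$ with
\[
\|\chi_AG\|^2\leq64\sqrt{|A|N}\quad\text{whenever}\quad|A|\geq r.
\]

Regard $G$ as a complex matrix, which does not change these norms, and let $Q$ be the spectral projection of $GG^*$ for $[N/2,\infty)$. The matrix $GG^*$ has trace $rN$, rank at most $r$ and, taking $A=Y$, norm at most $64N$. Hence $rN\leq64N\cdot\rank(Q)+rN/2$, that is, $\rank(Q)\geq r/128$. Moreover, $Q\leq\frac2NGG^*$ implies $\|\chi_AQ\|^2\leq\frac2N\|\chi_AG\|^2$. This settles the case $|A|\geq r$, and any smaller set is contained in one with $r$ points.
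\end{proof}

\begin{cor}\label{cor:ghost}
Let $X$ be a coarse disjoint union of asymptotic expanders $\{X_n\}$, and let $n_1<n_2<\cdots$. There are projections $P_m$ on $\ell^2(X_{n_m})$ such that:
\begin{enumerate}
\item[(a)] $\rank(P_m)\geq|X_{n_m}|/(128m)$ for all $m$;
\item[(b)] for each $\varepsilon>0$, there are $\alpha>0$ and $m_0\in\NN$ such that $\|\chi_AP_m\|\leq\varepsilon$ whenever $m\geq m_0$ and $A\subseteq X_{n_m}$ satisfies $|A|\leq\alpha|X_{n_m}|$;
\item[(c)] the strongly convergent sum $P:=\sum_mP_m$ is a ghost projection in $C^*_{uq}(X)$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:random} to $X_{n_m}$ with $r_m:=\lceil|X_{n_m}|/m\rceil$. Then (a) holds, and so does (b) because $r_m/|X_{n_m}|\to0$. Applying (b) to singletons shows that $P$ is a ghost.

Given $\varepsilon>0$, take $\alpha$ and $m_0$ from (b). Take $R$ from Lemma~\ref{lem:separation}, enlarged to exceed the diameter of $X_{n_m}$ for all $m<m_0$. Let $A,B\subseteq X_{n_m}$ with $d(A,B)>R$. If $m<m_0$, one of these sets is empty. Otherwise, one of them has fewer than $\alpha|X_{n_m}|$ points. In both cases,
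\[
\|\chi_AP_m\chi_B\|\leq\min\{\|\chi_AP_m\|,\|\chi_BP_m\|\}\leq\varepsilon.
\]
Since $P$ is block-diagonal, it is $(\varepsilon,R)$-quasi-local.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $m\in\NN$, let $L_m$ be given by Theorem~\ref{thm:rank} for $m$ and $\theta=1/(128m)$. Choose $n_1<n_2<\cdots$ with $|X_{n_m}|\geq mL_m$, and take $P=\sum_mP_m$ from Corollary~\ref{cor:ghost}.

Suppose that $l[P]=\iota_\ast([p]-[q])$ for some integer $l\geq1$ and projections $p,q$ in matrix algebras over $C^*_u(X)$. After adding the same identity matrix as a direct summand to $p$ and $q$, the projections $p$ and $q\oplus P^{\oplus l}$ are Murray--von Neumann equivalent over $C^*_{uq}(X)$. Padding with zeros, we may therefore assume that $p,q\in\M_k(C^*_u(X))$ and that some $v\in\M_k(C^*_{uq}(X))$ satisfies
\[
v^*v=p\quad\text{and}\quad vv^*=q+P\otimes e,
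\]
where $e\in\M_k(\CC)$ is a projection of rank $l$ with $q(1\otimes e)=0$.

For $T\in\M_k(C^*_{uq}(X))$, write $T_m$ for its compression to $\ell^2(X_{n_m};\CC^k)$. For any two such operators, quasi-locality gives
\[
\|(ST)_m-S_mT_m\|\leq\|S\|\cdot\|\chi_{X\setminus X_{n_m}}T\chi_{X_{n_m}}\|\to0\quad\text{as}\quad m\to\infty.
\]
In particular $\|p_m^2-p_m\|\to0$, so the projections $p'_m:=f(p_m)$ satisfy $\|p'_m-p_m\|\to0$. Likewise, the projections $q'_m:=f(q_m)$ satisfy $\|q'_m-q_m\|\to0$, and they are orthogonal to $1\otimes e$. Thus $q'_m+P_m\otimes e$ is a projection, and
\begin{equation}\label{EQ:blocks}
\|v_m^*v_m-p'_m\|\to0,\qquad\|v_mv_m^*-(q'_m+P_m\otimes e)\|\to0.
\end{equation}
By Lemma~\ref{lem:trace} and Corollary~\ref{cor:ghost}(a), for all large $m$ we have
\begin{equation}\label{EQ:large rank}
\rank(p'_m)-\rank(q'_m)=l\cdot\rank(P_m)\geq\frac{|X_{n_m}|}{128m}.
\end{equation}

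For $m\geq k$, extend $p'_m,q'_m,v_m$ by zero to $\ell^2(X_{n_m};\CC^m)$. We check that, for large $m$, they satisfy the hypotheses of Theorem~\ref{thm:rank} with $L=L_m$. For (1), compress fixed finite propagation operators lying within $\frac1{16}$ of $p$ and $q$. Condition (2) holds because $v$ is quasi-local. Condition (3) follows from \eqref{EQ:blocks} and Corollary~\ref{cor:ghost}(b) with $\varepsilon=\frac1{16}$, since $L_m/|X_{n_m}|\leq1/m\to0$. Theorem~\ref{thm:rank} then gives
\[
|\rank(p'_m)-\rank(q'_m)|<\frac{|X_{n_m}|}{128m},
\]
which contradicts \eqref{EQ:large rank}.
\end{proof}

\end{document}
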